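\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Exact Selection of the u2d2 Order by Correlated Atomic Exchange in bcc $^3$He}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that cyclic exchange of atoms selects the u2d2 structure of bcc
$^3$He among all classical (product-state) spin configurations. No magnetic
cell, collinearity or coplanarity is assumed. For the standard model with
pair, triple and planar four-spin exchange we obtain the complete zero-field
phase diagram in the sector $6J_t\ge J_1+2K_P$, which contains the calculated
exchange frequencies. There the u2d2 states are the only ground states if and
only if $(J_1-6J_t+3K_P)^2<3K_P(3K_P-4J_t)$. A second, sufficient criterion
reaches beyond this sector and includes folded and second-neighbor exchange.
The selection survives any sufficiently weak series of longer cycles.
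\end{abstract}

\section{INTRODUCTION}

Below about 1~mK the nuclear spins of bcc $^3$He form ferromagnetic (100)
planes, stacked in the sequence up, up, down, down \cite{ocf}. A theory of
this u2d2 phase has to explain why it is preferred to every other
arrangement. Gov and Polturak \cite{gp} attributed it to a hyperfine coupling
with coherent zero-point dipoles, and argued that its symmetry follows from a
parameter-free resonance condition. As we show in Sec.~2, that condition is
far too weak to single out the structure.

The most successful description is the multiple-spin exchange model
\cite{thouless,rhd}, in which the correlated motion is a cyclic permutation
of atoms. Its frequencies have been fitted to experiment \cite{rhd,sh},
calculated by path-integral Monte Carlo (PIMC) \cite{cj,chc}, and tested in
high fields \cite{fukuyama}. Roger, Hetherington and Delrieu \cite{rhd}
obtained the u2d2 phase in mean-field theory, by comparing it with the canted
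antiferromagnet and other trial structures. These structures and their
energies are therefore known. Such a comparison cannot exclude a lower state
with a larger cell or a non-coplanar texture, and the four-spin terms prevent
a direct use of the Luttinger--Tisza method. Exact classical ground states
with ring exchange have been found on the triangular lattice \cite{km}. We
know of no corresponding proof for the u2d2 phase, and we give one here.

We take the Hamiltonian
\begin{equation}
H=J_1\sum_{1}P+J_2\sum_{2}P-J_t\sum_{t}(P+P^{-1})
 +K_P\sum_{\rm pl}(P+P^{-1})+K_F\sum_{\rm fo}(P+P^{-1}),
\label{H}
\end{equation}
with $K_P>0$, where $P$ permutes spins cyclically. The sums run over
first-neighbor pairs, second-neighbor pairs, triangles with two first-neighbor
sides and one second-neighbor side, and planar and folded rings of four
first-neighbor bonds. We define
\begin{equation}
\mu=\frac{J_1-6J_t+3K_P+3K_F}{3K_P},\qquad
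\tau=\frac{J_2-4J_t+3K_P+K_F}{3K_P},\qquad
\phi=\frac{K_F}{K_P}.
\label{par}
\end{equation}
Throughout, a \emph{ground state} is a product state that minimizes the energy
per site, as in mean-field theory at $T=0$. It is specified by a unit vector
$s_x$ at each site. Configurations are periodic, with arbitrarily large
period. We establish three results.

\medskip\noindent
{\bf (A)} \emph{Let $J_2=K_F=0$, $J_1\ge0$ and $6J_t\ge J_1+2K_P$.
If $\mu^2<\tau$, the ground states are exactly the u2d2 states.
If $\mu^2>\tau$, they are exactly the states in which each simple cubic
sublattice is uniform and the angle between the two has cosine
$\min(-\mu,1)$. If $\mu^2=\tau$, both families are ground states.}

\medskip\noindent
{\bf (B)} \emph{For the full Hamiltonian (\ref{H}), the ground states are
exactly the u2d2 states whenever}
\begin{equation}
0\le\phi<\tau<\tfrac23,\qquad \mu^2<(1-\tau)\min(\tau,\,2-3\tau).
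\label{B}
\end{equation}

\noindent
{\bf (C)} \emph{In case (B), and in case (A) with $\mu^2<\tau$, the ground
states are unchanged by any further cycles $\gamma$ whose frequencies
$J_\gamma$ have the symmetry of the lattice, provided that}
\begin{equation}
\|J\|=\sum_{\gamma\ni0}|J_\gamma|\,k_\gamma R_\gamma^4
\label{norm}
\end{equation}
\emph{is small enough. Here $k_\gamma$ is the number of atoms in the cycle
and $R_\gamma$ is its diameter. The series may be infinite.}

\medskip
The general strategy is to write the energy as a sum of cluster terms that
can be minimized together. This is the cluster method of Lyons and Kaplan
\cite{lk} (see also \cite{km,hs}). The new ingredients are an inequality for
a single ring and a way to transfer energy between overlapping octahedra.

\section{RESONANCE AND A LOCAL SELECTION RULE}

The condition of Ref.~\cite{gp} is that each simple cubic sublattice contain
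equally many nuclear spins parallel and antiparallel to the local electronic
moment. Fix any pattern of electronic moments along an axis. Of the $2^N$
arrangements of $N$ nuclear spins along that axis,
$\binom{N/2}{N/4}^2\simeq 2^{N+2}/(\pi N)$ obey the condition. As stated, it
therefore leaves the full entropy $\ln2$ per spin. We first find a local
rule, also free of parameters, whose only solutions are the u2d2 states. In
Sec.~4 we show that exchange enforces it.

Let the sites be $\mathbb Z^3$ and $\mathbb Z^3+(\frac12,\frac12,\frac12)$,
and measure the sizes of boxes and cycles in the maximum norm. The u2d2
states are
\begin{equation}
s_x=(-1)^{\lfloor x_j+\theta\rfloor}\,\hat d,\qquad
j\in\{1,2,3\},\quad \theta\in\{0,\tfrac12\},\quad |\hat d|=1 .
\label{uudd}
\end{equation}

A pair of second neighbors has four common first neighbors, which form a
square. We call these six sites an \emph{octahedron}, and the pair its
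\emph{axis}. There are three octahedra per site, and each face of a sublattice
cube is the square of one of them. We write the two spins on the axis and the
four on the square as
\begin{equation}
a=m+n,\quad b=m-n,\qquad
c_{\sigma\sigma'}=f+\sigma u+\sigma'v+\sigma\sigma'w\quad(\sigma,\sigma'=\pm1).
\end{equation}
With $y^2=|y|^2$ for any vector $y$, and $\rho^2=u^2+v^2$, we have
\begin{equation}
m\cdot n=0,\qquad m^2+n^2=1,\qquad f^2+\rho^2+w^2=1 .
\end{equation}

Two spins $c=p+r$ and $d=p-r$ of the square complete a ring $a,c,b,d$. Again
$p\cdot r=0$ and $p^2+r^2=1$. The two diagonals give planar rings and the
four sides give folded rings:
\begin{equation}
\begin{aligned}
\text{diagonals:}&\quad (p,r)=(f\pm w,\;u\pm v),\\
\text{sides:}&\quad (p,r)=(f\pm v,\;u\pm w),\ \ (f\pm u,\;v\pm w).
\end{aligned}
\label{pr}
\end{equation}
For either kind of ring we define
\begin{equation}
\Gamma=\tfrac12\big[1+(a\cdot c)(b\cdot d)+(a\cdot d)(b\cdot c)
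-(a\cdot b)(c\cdot d)\big].
\end{equation}
The two middle terms add up to
$2[(m\cdot p)^2+(n\cdot r)^2-(m\cdot r)^2-(n\cdot p)^2]$, and
$1-(a\cdot b)(c\cdot d)=2(m^2r^2+n^2p^2)$. Hence
\begin{equation}
\Gamma=Q(p)+Q'(r),\qquad
\begin{aligned}
Q(y)&=(m\cdot y)^2+|n\times y|^2,\\
Q'(y)&=(n\cdot y)^2+|m\times y|^2=y^2-Q(y).
\end{aligned}
\label{Gam}
\end{equation}
Finally, let $t$ be the mean of the four spins on alternate corners of a
sublattice cube. Each cube has two such vectors.

The rule is that
\begin{equation}
\Gamma=0\ \text{on every planar ring},\qquad w=0,\qquad t=0 .
\label{rule}
\end{equation}
The states (\ref{uudd}) satisfy it. We prove the converse in a quantitative
form. Let $\eta_x^2$ be the sum of all planar $\Gamma$, all $w^2$ and all
$t^2$ inside the box of radius 2 around $x$. Then there is a u2d2 state
$s^{(x)}$ such that
\begin{equation}
|s_y-s^{(x)}_y|\le C\eta_x\quad\text{for all $y$ in the box}.
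\label{rigid}
\end{equation}
Here and below $C$ denotes a numerical constant.

It is enough to treat small $\eta=\eta_x$. On one cube, expand the spins in
products of the three coordinate signs, with coefficients
$\hat s_0,\hat s_i,\hat s_{ij},\hat s_{123}$. The vectors $t$ are
$\hat s_0\pm\hat s_{123}$, and the vectors $w$ are
$\hat s_{ij}\pm\hat s_{123}$. If all of them vanish, only the $\hat s_i$
remain. The three functions $(-1)^{\lfloor y_i\rfloor}$ are linearly
independent on any face, so cubes that share a face have the same coefficients
in terms of them. The solutions of the linear equations $w=t=0$ in the box are
thus
\begin{equation}
s_y=\sum_i(-1)^{\lfloor y_i\rfloor}A_i
\quad\text{and}\quad
s_y=\sum_i(-1)^{\lfloor y_i\rfloor}B_i
\end{equation}
on the integer and half-integer sites respectively. The box is finite, so the
actual configuration lies within $O(\eta)$ of such a solution. Averaging
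$s_y^2=1$ over a cube shows that $\sum A_i^2$ and $\sum B_i^2$ are
$1+O(\eta)$.

For an axis along direction 1 on the integer sublattice, this solution gives
\[
m=\pm A_2\pm A_3,\qquad p=\pm B_1,\qquad r=\pm B_2\pm B_3,
\]
and all relative signs in $m$ and $r$ occur. By (\ref{Gam}), $m\cdot p$ and
$m\times r$ are $O(\eta)$. Using all three directions we find
\[
A_i\times B_j=O(\eta)\ \ \text{for all } i,j,\qquad
A_i\cdot B_j=O(\eta)\ \ \text{for } i\ne j .
\]
Let $B_j$ be the longest of the $B$'s. Then $A_i=O(\eta)$ for $i\neq j$, so
$|A_j|=1+O(\eta)$. It follows that $B_i=O(\eta)$ for $i\ne j$, and that
$B_j=\pm A_j+O(\eta)$. The two signs give the two values of $\theta$ in
(\ref{uudd}), which proves (\ref{rigid}).

All u2d2 states have period 2, and the boxes around first neighbors $x,x'$
share a full period cell. Therefore
\begin{equation}
\sup_y|s^{(x)}_y-s^{(x')}_y|\le C(\eta_x+\eta_{x'}).
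\label{chain}
\end{equation}
In particular, a configuration that obeys (\ref{rule}) everywhere is a single
u2d2 state.

\section{EXCHANGE ENERGY}

Angular brackets will denote an average over all figures of one kind in the
crystal. A bar will denote an average within one octahedron: over the two
diagonals for $\Gamma$, and over the four sides for the function $g_\nu$
defined below.

If a bond $cd$ is a side of the square around the axis $ab$, then $ab$ is a
side of the square around the axis $cd$. Any function of the two bonds that is
odd under their interchange, $(m,n)\leftrightarrow(p,r)$, therefore averages
to zero. Applied to $n^2-r^2$, this gives
\begin{equation}
\langle n^2\rangle=\langle\tfrac12\rho^2+w^2\rangle .
\label{sum1}
\end{equation}
For any real $\nu$ it also gives
\begin{equation}
\langle\bar g_\nu\rangle=0,\qquad
g_\nu=|n\times(p+\nu m)|^2-|r\times(m+\nu p)|^2 .
\label{sum2}
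\end{equation}
Adding a multiple of $\bar g_\nu$ moves energy between octahedra and leaves
the total unchanged.

In a product state, $P+P^{-1}$ for a cycle of $k$ spins has the expectation
value
\begin{equation}
2\,{\rm Re\,Tr}\prod_{i=1}^k\tfrac12(1+s_i\cdot\boldsymbol\sigma),
\label{trace}
\end{equation}
where $\boldsymbol\sigma$ are the Pauli matrices. This equals
$\frac12(1+\sum_{i<j}s_i\cdot s_j)$ for $k=3$, and
$\frac14(2\Gamma+\sum_{i<j}s_i\cdot s_j)$ for $k=4$. A single transposition
gives $\frac12(1+s_1\cdot s_2)$.

The five sums in (\ref{H}) have 4, 3, 12, 6 and 6 terms per site. The mean
scalar products of first, second and third neighbors are
$\langle m\cdot f\rangle$, $1-2\langle n^2\rangle$ and
$1-2\langle\rho^2\rangle$. By (\ref{pr}) and (\ref{Gam}),
\begin{equation}
\bar\Gamma=Q(f)+Q(w)+Q'(u)+Q'(v),
\label{Gbar}
\end{equation}
while the mean of $\Gamma$ over the four sides is
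$Q(f)-Q(w)+\frac12\rho^2+w^2$. Using (\ref{sum1}) and dropping constants, the
five contributions to the energy per site are
\begin{gather*}
2J_1\langle m\cdot f\rangle,\qquad -3J_2\langle n^2\rangle,\qquad
-12J_t\langle m\cdot f-n^2\rangle,\\
3K_P\langle\bar\Gamma+2m\cdot f-3n^2+2w^2\rangle,\qquad
3K_F\langle 2m\cdot f-n^2+Q(f)-Q(w)\rangle .
\end{gather*}
The energy per site is thus a constant plus $3K_P\,e$, where
\begin{equation}
e(\mu,\tau,\phi)=\big\langle\bar\Gamma+2\mu\,m\cdot f+\tau(1-3n^2)+2w^2
+\phi\,[Q(f)-Q(w)]\big\rangle .
\label{e}
\end{equation}
By (\ref{sum1}) we may also write $e=\langle h\rangle$, with
\begin{equation}
h=\bar\Gamma+2\mu\,m\cdot f+\tau(m^2-\rho^2)+2(1-\tau)w^2+\phi\,[Q(f)-Q(w)] .
\label{h}
\end{equation}

In a u2d2 state one third of the octahedra have $m=0$ and $f\parallel n$, and
the others have $n=f=0$. Hence $e=0$ in these states, for all parameters.

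The four spins that define $t$ are mutual third neighbors, so
\begin{equation}
\langle t^2\rangle=1-\tfrac32\langle\rho^2\rangle
=\langle1-3n^2+3w^2\rangle .
\label{t}
\end{equation}
At one point of parameter space the energy is therefore a direct measure of
how much the rule (\ref{rule}) is violated:
\begin{equation}
e(0,\tfrac13,0)=D\equiv
\langle\bar\Gamma\rangle+\langle w^2\rangle+\tfrac13\langle t^2\rangle .
\label{D}
\end{equation}

\section{MAGNETIC GROUND STATE}

\paragraph{One ring.}
We begin by showing that any four unit spins satisfy
\begin{equation}
\Gamma+2\kappa\,m\cdot p+\kappa^2m^2p^2\ge0\qquad(|\kappa|\le1).
\label{ring}
\end{equation}
Since $p=(c+d)/2$ and $p^2=(1+c\cdot d)/2$, twice the left side equals
$\alpha+z\cdot d$, where
\[
\alpha=|c+\kappa m|^2,\qquad
z=2(m\cdot c)m-2(n\cdot c)n-(m^2-n^2)c+2\kappa m+\kappa^2m^2c .
\]
Choose spin axes 1 and 2 along $m$ and $n$, and put $\xi=\kappa|m|$. Then
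$\alpha=1+\xi^2+2\xi c_1$ and
\[
z=\big((1+\xi^2)c_1+2\xi,\ \ -(1-\xi^2)c_2,\ \ (1-2m^2+\xi^2)c_3\big).
\]
We have $\alpha^2-z_1^2=(1-\xi^2)^2(c_2^2+c_3^2)$, and so
\[
\alpha^2-z^2=4(1-\kappa^2)\,m^2n^2c_3^2\ge0 .
\]
As $\alpha\ge0$ and $|d|=1$, this proves (\ref{ring}).

\paragraph{The region (B).}
From (\ref{pr}) and (\ref{sum2}),
\[
2\bar g_0=2|n\times f|^2+|n\times u|^2+|n\times v|^2
-|m\times u|^2-|m\times v|^2-2|m\times w|^2 .
\]
When we add (\ref{Gbar}), the terms in $u$ and $v$ combine to $n^2\rho^2$.
Since $n^2\rho^2+m^2-\rho^2=m^2(f^2+w^2)$, we obtain
\[
\bar\Gamma+2\bar g_0+m^2-\rho^2\ \ge\ Q(w)+m^2(f^2-w^2).
\]
Inserting this in (\ref{h}), and using $0\le\phi\le\tau<1$ and $m^2\le1$,
gives
\[
h+2\tau\bar g_0\ \ge\ (1-\tau)\bar\Gamma+2\mu\,m\cdot f
+\tau m^2f^2+(2-3\tau)m^2w^2 .
\]
Now take $\kappa=\mu/(1-\tau)$. Condition (\ref{B}) implies $|\kappa|\le1$,
because $\min(\tau,2-3\tau)\le1-\tau$. On the two diagonals, $m\cdot p$ has
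mean $m\cdot f$ and $p^2$ has mean $f^2+w^2$. Averaging (\ref{ring}) over
them, we find
\begin{equation}
h+2\tau\bar g_0\ \ge\
\Big(\tau-\frac{\mu^2}{1-\tau}\Big)m^2f^2
+\Big(2-3\tau-\frac{\mu^2}{1-\tau}\Big)m^2w^2\ \ge\ 0 .
\end{equation}
By (\ref{sum2}), $e\ge0$ throughout the region (\ref{B}).

Uniqueness follows because $e$ is affine in its parameters. For small
$\epsilon>0$, any point of the region is $(1-\epsilon)$ times another point of
the region plus $\epsilon\,(0,\frac13,0)$. By (\ref{D}),
\begin{equation}
e\ \ge\ \epsilon D
\label{gap}
\end{equation}
for every configuration, with $\epsilon$ independent of the period. A ground
state must have $D=0$, and by Sec.~2 it is a u2d2 state. This establishes (B).

\paragraph{The phase boundary.}
We next prove the sharp bound
\begin{equation}
e(\mu,\mu^2,0)\ge0\qquad(\mu^2\le\tfrac17),
\label{sharp}
\end{equation}
by showing that $h+\frac67\bar g_\mu\ge0$ on every octahedron when
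$\tau=\mu^2$ and $\phi=0$. Expanding in powers of $\mu$, and using
$m\cdot n=p\cdot r=0$, one verifies the identity
\begin{equation}
\begin{split}
\Gamma+2\mu\,m\cdot p+\mu^2(m^2-r^2)
={}&\big[m\cdot p+\mu(1-n^2-r^2)\big]^2+|n\times(p+\mu m)|^2\\
&+(n\cdot r)^2+|r\times(m+\mu p)|^2-2\mu^2n^2r^2 .
\end{split}
\label{id}
\end{equation}
Put $M=m+\mu f$ and $Z^2=|n\times u|^2+|n\times v|^2$, and introduce the
six-component vectors
\[
X=(u\times M,\ v\times M),\qquad Y=\mu\,(v\times w,\ u\times w).
\]
By (\ref{pr}), the mean of $|r\times(m+\mu p)|^2$ is $|X+Y|^2$ on the
diagonals, and
\[
\tfrac12|X-Y|^2+|w\times M|^2+\mu^2|u\times v|^2
\]
on the sides.

We average (\ref{id}) over the diagonals and drop its first two squares. Since
$(n\cdot r)^2-2\mu^2n^2r^2\ge-\frac27|n\times r|^2$ and
$2(1-\mu^2)\ge\frac{12}7$, this gives
\begin{equation}
h\ \ge\ |X+Y|^2-\tfrac27Z^2+\tfrac{12}7w^2 .
\label{h1}
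\end{equation}
The mean of $|n\times(p+\mu m)|^2$ on the sides is at least $\frac12Z^2$, so
\begin{equation}
\bar g_\mu\ \ge\ \tfrac12Z^2-\tfrac12|X-Y|^2-M^2w^2-\mu^2|u\times v|^2 .
\label{g1}
\end{equation}

To bound the last term, we note that for any vector $y$
\begin{equation}
y^2\,|u\times v|^2\le\rho^2\big(|u\times y|^2+|v\times y|^2\big).
\label{gram}
\end{equation}
Indeed, $|u\times v|^2$ is the determinant of the Gram matrix of $u$ and $v$,
and the larger eigenvalue is at most $\rho^2$. The components along $y$
contribute a matrix of rank at most one. The smaller eigenvalue is therefore
at most the trace of the remaining part, which is
$(|u\times y|^2+|v\times y|^2)/y^2$.

We add (\ref{gram}) for $y=M$ and $y=n$, and use
\[
M^2+n^2\ge(1-|\mu||f|)^2\ge(1-\mu^2)(1-f^2)\ge\tfrac67\rho^2 .
\]
The result is $\frac67|u\times v|^2\le X^2+Z^2$, which also holds if $\rho=0$.
Combining this with (\ref{h1}) and (\ref{g1}), the terms in $Z^2$ cancel, and
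\begin{align*}
h+\tfrac67\bar g_\mu
&\ge\tfrac37X^2+\tfrac{20}7X\cdot Y+\tfrac47Y^2
+\big(\tfrac{12}7-\tfrac67M^2\big)w^2\\
&\ge-\tfrac{88}{21}Y^2+\big(\tfrac{12}7-\tfrac67M^2\big)w^2 .
\end{align*}
In the second line we minimized over $X$. With $\zeta=|f|/\sqrt7$ we have
$|M|\le1+\zeta$ and $Y^2\le\mu^2\rho^2w^2\le(\frac17-\zeta^2)w^2$. Hence
\begin{equation}
h+\tfrac67\bar g_\mu
\ge\big(\tfrac{38}{147}-\tfrac{12}7\zeta+\tfrac{10}3\zeta^2\big)w^2
=\Big[\tfrac{10}3\big(\zeta-\tfrac9{35}\big)^2+\tfrac4{105}\Big]w^2\ge0,
\end{equation}
which proves (\ref{sharp}).

\paragraph{The phase diagram (A).}
For $J_2=K_F=0$, the conditions $6J_t\ge J_1+2K_P$ and $J_1\ge0$ read
\begin{equation}
\mu\le\tfrac13,\qquad 3\tau\le1+2\mu .
\label{sector}
\end{equation}
If both sublattices are uniform, and $\chi$ is the cosine of the angle between
them, then
\begin{equation}
e=\chi^2+2\mu\chi+\tau .
\label{two}
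\end{equation}
This is least at $\chi=\min(-\mu,1)$. There are three cases.

(i) Suppose $\mu^2\le\tau$. Then (\ref{sector}) gives $|\mu|\le\frac13$ and
$\tau\le\frac59$. The point $(\mu,\frac59,0)$ satisfies (\ref{B}), since
$\frac19<\frac4{27}$. Our point lies on the segment that joins it to
$(\mu,\mu^2,0)$, where (\ref{sharp}) applies. For $\mu^2<\tau$ we therefore
have (\ref{gap}) with some $\epsilon>0$, and only the u2d2 states are ground
states. For $\mu^2=\tau$ the minimum is zero, and both families attain it.

(ii) Suppose $\tau<\mu^2\le\frac17$. From (\ref{e}) and (\ref{sharp}),
\[
e\ \ge\ \tau-\mu^2+3(\mu^2-\tau)\langle n^2\rangle .
\]
The constant $\tau-\mu^2$ is the minimum of (\ref{two}). A ground state must
therefore have $n=0$ everywhere, so both of its sublattices are uniform.

(iii) Suppose $\mu^2>\frac17$. Then (\ref{sector}) gives $\mu<-1/\sqrt7$.
Putting $\kappa=\max(\mu,-1)$, we have
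$3\tau<1-2/\sqrt7<\frac27<2\kappa^2$. Inequality (\ref{ring}) gives
$\bar\Gamma+2\kappa\,m\cdot f\ge-\kappa^2(1-\rho^2)$. We also have
$(\mu-\kappa)\,m\cdot f\ge\mu-\kappa$. With (\ref{sum1}), these yield
\[
e\ \ge\ \tau-\kappa^2+2(\mu-\kappa)
+(2\kappa^2-3\tau)\langle n^2\rangle+2(1-\kappa^2)\langle w^2\rangle .
\]
The constant is again the minimum of (\ref{two}), and a ground state again has
$n=0$ everywhere. This establishes (A).

\section{LONGER CYCLES AND VOLUME DEPENDENCE}

The truncation of the exchange series has often been questioned
\cite{gp,fukuyama}. We now show that a weak remainder does not even distort
the structure.

Share the energy of each additional cycle equally among its sites, and let
$W_x$ be the total assigned to $x$. Lattice symmetries and spin rotations act
transitively on the pairs formed by a site and a u2d2 state. Thus $W_x$ has
one value $W^0$ for all such pairs.

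The expression (\ref{trace}) is stationary at any collinear state, because its
transverse gradient with respect to each spin must be invariant under
rotations about the common axis. When the spins are turned through angles
$\vartheta_i$, its second derivative along the path is at most
$C(\sum_i|\vartheta_i|)^2$, since every undifferentiated factor is a
projector.

Any site $y$ within distance $R$ of $x$ can be reached in at most $2R$
first-neighbor steps without exceeding that distance. By (\ref{rigid}),
(\ref{chain}) and the Schwarz inequality,
\[
|s_y-s_y^{(x)}|^2\le CR\sum_{|x'-x|\le R}\eta_{x'}^2 .
\]
Expanding about $s^{(x)}$, we obtain
\[
|W_x-W^0|\le C\sum_{\gamma\ni x}|J_\gamma|\,k_\gamma R_\gamma
\sum_{|x'-x|\le R_\gamma}\eta_{x'}^2 .
\]
The inner sum has at most $CR_\gamma^3$ terms, and
$\langle\eta_x^2\rangle\le CD$. By (\ref{gap}), the energy per site exceeds
that of the u2d2 states by at least $(3K_P\epsilon-C\|J\|)D$. This establishes
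(C).

Table~1 applies the criteria to published frequencies. All four sets satisfy
(\ref{B}), and the first and third also lie in the sector of (A). The sharp
boundary matters for the three-parameter PIMC set. With $J_1$ and $K_P$ fixed,
raising $J_t$ from 0.20 to 0.21~mK makes the canted state the ground state.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccccccccc}
\hline
 & $J_1$ & $J_2$ & $J_t$ & $K_P$ & $K_F$ & $\mu$ & $\tau$ & $\mu^2$ & bound\\
\hline
Fit \cite{rhd} & 0 & 0 & 0.13 & 0.385 & 0 & 0.325 & 0.550 & 0.105 & 0.158\\
Fit \cite{sh} & 0.377 & 0 & 0.155 & 0.327 & 0 & 0.436 & 0.368 & 0.190 & 0.233\\
PIMC, 3 cycles & 0.48 & 0 & 0.20 & 0.28 & 0 & 0.143 & 0.048 & 0.020 & 0.045\\
PIMC, 5 cycles & 0.48 & 0.067 & 0.20 & 0.28 & 0.028 & 0.243 & 0.161 & 0.059 & 0.135\\
\hline
\end{tabular}
\caption{Exchange frequencies near melting, in mK. The PIMC values are those
of Ref.~\cite{cj}, with the common 4\% rescaling of Ref.~\cite{fukuyama}. The
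last column is $(1-\tau)\min(\tau,2-3\tau)$.}
\end{table}

We can also follow the ground state under compression. The WKB exponents
$\partial\ln J/\partial\ln V$ quoted in Ref.~\cite{fukuyama} are 18.2, 16.2
and 15.1 for $J_1$, $J_t$ and $K_P$. If we treat them as constants and put
$\omega=V/(24.2\ {\rm cm^3/mole})$, the third row of the table becomes
\[
\mu=1+\tfrac47\,\omega^{3.1}-\tfrac{10}7\,\omega^{1.1},\qquad
\tau=1-\tfrac{20}{21}\,\omega^{1.1}.
\]
Between 19 and 24.2~cm$^3$/mole, $\mu$ has the end values 0.175 and 0.143, and
a single stationary value 0.137. Thus $\mu<\frac13$ and
$\mu^2<0.033<\frac1{21}\le\tau$. By (A), this model has only u2d2 ground
states over the whole range of volumes considered in Ref.~\cite{gp}.

\section{CONCLUSION}

A local rule with no parameters characterizes the u2d2 structure, and cyclic
exchange enforces this rule for the fitted and calculated frequencies of
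Table~1. Every competing product state is excluded, whatever its period or
texture. In the sector $6J_t\ge J_1+2K_P$ the three-parameter phase diagram is
complete.

Three questions remain open. First, we have not included quantum fluctuations
about product states, which change the energy substantially \cite{cb}. Second,
the tolerance in (C) is not explicit, and we have not shown that the
calculated six-spin frequencies lie within it. Third, part of the diagram
outside the sector is undecided. For $\phi=0$, a u2d2 ground state requires
$\mu^2\le\tau\le\frac23$. The upper limit comes from the state equal to
$(-1)^{\lfloor x_1\rfloor+\lfloor x_2\rfloor}$ times orthogonal unit vectors
on the two sublattices, which has $e=\frac23-\tau$. The lower limit then
follows from (\ref{two}). We have not proved that this condition is sufficient
everywhere.

\end{document}
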